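# On Kazhdan–Lusztig bases and planar algebras arising from hypergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** R.M. Green showed that the generalized Temperley–Lieb algebras of types $A$, $B$, $H$ and $I$ embed in planar algebras built from hypergroups, with canonical basis elements going to diagrams. He conjectured that every Kazhdan–Lusztig basis element then goes to a diagram or to zero. We determine the exact range of both statements; the conjecture fails in type $H_n$ for every $n\ge5$. More generally, we classify all Coxeter graphs for which the kernel of the Temperley–Lieb quotient is spanned by Kazhdan–Lusztig basis elements. The main tool is a proof that, in any Coxeter group of finite rank, the $\mathbf a$-value of a fully commutative element is the width of its heap.

## Introduction

Our aim is to decide how far the connection found in [5] extends between (i) Jones' planar algebras $P^A_k$ on 1-boxes [12], (ii) the canonical basis [8] of the generalized Temperley–Lieb algebra $TL(X)$, and (iii) the Kazhdan–Lusztig basis [13] of the Hecke algebra $\mathcal H(X)$.

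The main theorem of [5] links (i) and (ii) in types $A$, $B$, $H$ and $I$, and [5, Conjecture 4.3.6] would extend the link to (iii). Theorem 4.2.1 below shows that, in rank at least 3, the first link exists exactly in types $A$, $B$ and $H$, whatever hypergroup is used. The second exists exactly in types $A_n$, $B_n$, $H_3$ and $H_4$. Thus the conjecture is false in every case left open in [5].

The link between (ii) and (iii) makes sense for any Coxeter graph. Call $X$ *compatible* if the map $\mathcal H(X)\to TL(X)$ sends each Kazhdan–Lusztig basis element to a canonical basis element or to zero. Green and Losonczy [10] decided which finite Coxeter groups have this property, and Shi [15, 16] treated the affine groups. Theorem 3.3.1 settles the general case. A connected graph is compatible if and only if either

- it has type $A_n$, $B_n$, $\widetilde A_n$ or $\widetilde C_n$, or
- every bond label exceeds the largest number of pairwise commuting generators.

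In a planar algebra, the $\mathbf a$-function counts the non-propagating edges at the top of a diagram. Our substitute for this fact is Theorem 2.2.2: for any fully commutative element $w$, $\mathbf a(w)$ is the width of the heap of $w$. Shi [17] proved this for Weyl and affine Weyl groups. Green and Xu [11] proved it for star reducible groups and posed the general case as a problem. Like these authors, we shorten elements by star operations. The new step is a doubling argument for the elements that cannot be shortened.

Finally, §4.3 shows that the algebraic consequences of the theorem of [5] do not hold for all graphs. One graph with nine nodes violates the projection property of [9], the positivity of structure constants, and the conjecture in [7, §2] that an almost orthonormal invariant form always exists. The first two properties hold for star reducible groups [6], and [7] records that no failure of the first was known.

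Sections 2 and 3 use Lusztig's properties of the $\mathbf a$-function, which rest on [1] and [2]. Example 4.2.2 refutes the conjecture of [5] a second time without them.

## 1. Preliminaries

In §1, we fix notation and state the results that we quote.

### 1.1 Coxeter groups and heaps

Let $X$ be a Coxeter graph with finite node set $S$ and Coxeter group $W$. Nodes $s,t$ are *adjacent*, and form a *bond* with label $m(s,t)$, if $3\le m(s,t)\le\infty$. A *3-bond* is a bond labelled 3. All subgraphs are induced.

Let $\alpha(X)$ be the largest size of an *independent* (pairwise nonadjacent) set of nodes. Let $m(X)$ be the smallest bond label, with $m(X)=\infty$ if there are no bonds.

We write $w_K$ for the longest element of a finite parabolic subgroup $W_K$, and $w_{st}$ when $K=\{s,t\}$. The right descent set of $w$ is $R(w)$. A product is *reduced* if lengths add, and $x$ is a *prefix* of $w$ if $w=xy$ is reduced. The set of fully commutative elements is $W_c$. Its complement consists of the reduced products $xw_{st}y$ with $3\le m(s,t)<\infty$.

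The *heap* of a word is the poset on its positions generated by declaring an earlier position less than a later one when their letters are equal or adjacent. An *obstruction* is a convex chain that reads either $ss$, or $sts\cdots$ with $m(s,t)\ge3$ letters. A word is *clean* if its heap has no obstruction.

By [18], a word is clean if and only if it is a reduced word for an element $w\in W_c$. Its heap then depends only on $w$. Order ideals correspond to prefixes of $w$, and maximal elements to right descents. The *width* $n(w)$ is the largest size of an antichain, so $n(w)\le\alpha(X)$.

**Remark 1.1.1.** Call two consecutive occurrences of a letter $p$ a *gap*, and call the gap *tight* if exactly one letter between them is adjacent to $p$. In an obstruction of length at least 3, all gaps are tight. To check that a word is clean, it therefore suffices to see that every gap contains an adjacent letter, and then to inspect the tight gaps.

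The next lemma is standard; see [3, §2.1], where the proofs do not require $W$ to be finite.

**Lemma 1.1.2.** *Let $J\subseteq S$.*

(i) *If $y$ is minimal in $W_Jy$ and $p\in S\setminus R(y)$, then either $yp$ is minimal in $W_Jyp$, or $yp=ry$ for some $r\in J$.*

(ii) *Suppose $M$ has no left or right descent in $J$, and let $I=J\cap M^{-1}JM$. Then $uMu'$ is reduced whenever $u,u'\in W_J$ and $u'$ is minimal in $W_Iu'$.* ∎

### 1.2 Cells

Let $\mathcal A=\mathbb Z[v,v^{-1}]$, $\mathcal A^-=\mathbb Z[v^{-1}]$ and $\delta=v+v^{-1}$. The Hecke algebra $\mathcal H=\mathcal H(X)$ has the standard basis $\widetilde T_w=v^{-\ell(w)}T_w$ and the Kazhdan–Lusztig basis $C'_w$. We have $C'_s=\widetilde T_s+v^{-1}$ and $(C'_s)^2=\delta C'_s$.

The two bases span the same $\mathcal A^-$-lattice $\mathcal L_{\mathcal H}$, and $C'_w$ is the unique bar-invariant element of $\widetilde T_w+v^{-1}\mathcal L_{\mathcal H}$. The anti-automorphism $*$ sends $\widetilde T_w$ to $\widetilde T_{w^{-1}}$ and $C'_w$ to $C'_{w^{-1}}$.

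Write $C'_xC'_y=\sum_z h_{x,y,z}C'_z$. By [2], $h_{x,y,z}\in\mathbb N[v,v^{-1}]$. Let $\mathbf a(z)=\max_{x,y}\deg h_{x,y,z}$, and let $\gamma(x,y,z)$ be the coefficient of $v^{\mathbf a(z)}$ in $h_{x,y,z}$. The cell preorders are oriented so that the identity is largest.

**Proposition 1.2.1.**

(i) *If $xy$ is reduced, then $xy\le_Rx$ and $xy\le_Ly$.*

(ii) *If $p,q$ are adjacent, $q\in R(w)$, $p\notin R(w)$ and $p\in R(wq)$, then $w\sim_Rwq$.*

(iii) *If $x\le_{LR}y$, then $\mathbf a(x)\ge\mathbf a(y)$. Also $\mathbf a(w_K)=\ell(w_K)$.*

(iv) *If $x\le_Ly$ and $\mathbf a(x)=\mathbf a(y)$, then $x\sim_Ly$; likewise on the right.*

(v) *If $\gamma(x,y,z)\ne0$, then $\mathbf a(x)=\mathbf a(y)=\mathbf a(z)$.*

(vi) *For each $x$, there exists $d$ with $\gamma(x,x^{-1},d)\neq0$.*

*Proof.* Parts (i) and (ii) follow from the formula for $C'_wC'_s$ in [13]. The rest follows from [14, Proposition 13.8] and properties P3, P4, P8–P10 and P12 of [14, §14]. These properties are proved in [14, §15] assuming positivity and boundedness. Positivity is proved in [2], and boundedness for all Coxeter groups of finite rank in [1]. ∎

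### 1.3 Generalized Temperley–Lieb algebras

The algebra $TL(X)$ is the quotient of $\mathcal H$ by the ideal generated by the $C'_{w_{st}}$ with $3\le m(s,t)<\infty$ [4]. Let $\theta$ be the quotient map, and put $\tilde t_w=\theta(\widetilde T_w)$ and $b_s=\theta(C'_s)$. If $m(s,t)=3$, then $b_sb_tb_s=b_s$.

For $w\in W_c$, let $b_w$ be the product of the $b_s$ along a reduced word for $w$. Both $\{\tilde t_w\}_{w\in W_c}$ and $\{b_w\}_{w\in W_c}$ are bases. Let $\mathcal L$ be the $\mathcal A^-$-span of the first. The canonical basis element $c_w$ is the unique bar-invariant element of $\tilde t_w+v^{-1}\mathcal L$ [8]. For independent $K$, we have $c_{w_K}=b_{w_K}$.

**Proposition 1.3.1** [10, Theorem 2.2.3]. *The following are equivalent:*

(i) *$\ker\theta$ is spanned by the $C'_w$ that it contains;*

(ii) *$\theta(C'_w)=c_w$ for $w\in W_c$, and $\theta(C'_w)=0$ otherwise;*

(iii) *$\tilde t_w\in v^{-1}\mathcal L$ for all $w\notin W_c$;*

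(iv) *if $x\in W_c$ and $x\le_{LR}y$, then $y\in W_c$.* ∎

These conditions say that $X$ is compatible.

## 2. The $\mathbf a$-function on fully commutative elements

In §2, we compute $\mathbf a(w)$ by joining $w$ to its mirror image along a set of commuting descents.

### 2.1 Doubling

**Lemma 2.1.1.** *Let $K$ be independent and let $w=xw_K$ be reduced. Suppose that $\mathbf a(wr)<\mathbf a(w)$ for all $r\in K$, and that the product $xw_Kx^{-1}$ is reduced. Then $\mathbf a(w)=|K|$.*

*Proof.* For $J\subseteq K$, put $Y_J=\widetilde T_xC'_{w_J}$. Then
$$Y_J\in C'_{xw_J}+v^{-1}\mathcal L_{\mathcal H}\qquad\text{and}\qquad Y_JY_J^*=\delta^{|J|}\,\widetilde T_xC'_{w_J}\widetilde T_{x^{-1}}.$$
Expanding $\widetilde T_{w_K}=\prod_{r\in K}(C'_r-v^{-1})$ gives
$$\delta^{|K|}\,\widetilde T_{xw_Kx^{-1}}=\sum_{J\subseteq K}(-1-v^{-2})^{|K\setminus J|}\,Y_JY_J^*.\tag{1}$$

Choose $d$ with $\gamma(w,w^{-1},d)\ne0$, so that $\mathbf a(d)=\mathbf a(w)$. The coefficient of $C'_d$ in $Y_JY_J^*$ has degree at most $\mathbf a(d)$, and $v^{\mathbf a(d)}$ occurs in it with coefficient $\gamma(xw_J,(xw_J)^{-1},d)$.

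If $J\neq K$, then $xw_J$ is a prefix of some $wr$ with $r\in K$. Hence $\mathbf a(xw_J)<\mathbf a(d)$, and this coefficient vanishes by Proposition 1.2.1 (v).

The coefficient of $C'_d$ on the right of (1) therefore has degree exactly $\mathbf a(w)$. On the left it has degree at most $|K|$, so $\mathbf a(w)\le|K|$. The reverse inequality holds because $w\le_Lw_K$. ∎

### 2.2 The width of a heap

We write $y^{\rm rev}$ for the reverse of a word $y$.

**Lemma 2.2.1.** *Let $u,y_0,k$ be words, where $k$ consists of distinct commuting letters. Suppose that $uy_0k$ is clean, and that every maximal element of the heap of $y_0$ has a letter adjacent to at least two letters of $k$. Then $uy_0k\,y_0^{\rm rev}$ is clean.*

*Proof.* The factors $uy_0k$ and $ky_0^{\rm rev}$ are clean, so an obstruction $C$ must meet both $uy_0$ and $y_0^{\rm rev}$. Any two positions carrying letters that occur in $C$ are comparable.

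For a position $p$ of $y_0$, let $p'$ be its mirror image in $y_0^{\rm rev}$. Choose $p$ so that $p'$ is the first element of $C$ in $y_0^{\rm rev}$. If $C$ meets $u$, then $p\in C$ by convexity. So $C$ meets $y_0$ in any case; let $q$ be its last element there.

If $q<p$, then $q<p<p'$ forces $p\in C$. If $p<q$, then $q<q'<p'$ forces $q'\in C$. Each contradicts one of our choices, so $q=p$.

The open interval between $p$ and $p'$ thus lies in $C\cap k$, and has at most one element. It follows that $p$ is maximal in $y_0$, since $p<r$ in $y_0$ would give $p<r<r'<p'$. But then the interval contains two elements of $k$, a contradiction. ∎

**Theorem 2.2.2.** *Let $W$ be any Coxeter group of finite rank and let $w\in W_c$. Then $\mathbf a(w)=n(w)$, and $w$ lies in the two-sided cell of a product of $n(w)$ commuting generators.*

*Proof.* An antichain of size $n(w)$ gives a reduced factorization $w=x_1w_Jx_2$ with $J$ independent of that size. Hence $\mathbf a(w)\ge n(w)$.

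Let $w_1$ be a shortest prefix of $w$ with $\mathbf a(w_1)=\mathbf a(w)$. The set $K=R(w_1)$ is independent, and $\mathbf a(w_1r)<\mathbf a(w_1)$ for $r\in K$. Write $w_1=xw_K$.

Let $p\in R(x)$. The corresponding element is not maximal in the heap of $w_1$, so $p$ is adjacent to some $q\in K$. If $q$ were unique, we would have $p\in R(w_1q)\setminus R(w_1)$. Proposition 1.2.1 (ii) would then give $\mathbf a(w_1q)=\mathbf a(w_1)$, which is false.

So Lemma 2.2.1 applies, and $xw_Kx^{-1}$ is reduced. By Lemma 2.1.1, $\mathbf a(w)=|K|\le n(w)$. Finally, $w\sim_Rw_1\sim_Lw_K$ by Proposition 1.2.1 (iv). ∎

## 3. Compatible Coxeter graphs

In §3, we apply the doubling argument to certain elements outside $W_c$. This produces left cells that meet both $W_c$ and its complement.

### 3.1 Rigid elements

Fix a bond $\{s,t\}$ with finite label $m$.

**Definition 3.1.1.** An element $y\in W$ is *rigid* for $\{s,t\}$ if

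- the products $sy$ and $ty$ are reduced and lie in $W_c$, and
- every left descent of $y$ is adjacent to $s$ or to $t$.

We put $N(y)=\max(n(sy),n(ty))$.

A rigid element is minimal in its coset $W_{\{s,t\}}y$. Its prefixes are rigid, and passing to a prefix does not increase $N$.

**Lemma 3.1.2.** *If $y$ is rigid and $u\in W_{\{s,t\}}\setminus\{w_{st}\}$, then $uy\in W_c$ and $n(uy)\le N(y)$.*

*Proof.* Concatenate reduced words for $u$ and $y$. An obstruction $C$ must meet both words. If it met $u$ in a single letter $r$, it would be an obstruction in $ry$. So $C$ contains both an $s$ and a $t$ from $u$.

By convexity, $C$ contains the first letter of $y$ that lies in $\{s,t\}$; say this letter is $s$. As $sy$ is reduced, some earlier letter of $y$ is adjacent to $s$. That letter is not in $\{s,t\}$, yet it lies between two elements of $C$, a contradiction.

An antichain in $uy$ contains at most one letter of $u$, so it gives an antichain in $sy$ or $ty$. ∎

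**Proposition 3.1.3.** *If $y$ is rigid, then $\mathbf a(w_{st}y)\le\max(m,N(y))$.*

*Proof.* Put $z=w_{st}y$. After replacing $y$ by a prefix, we may assume that $\mathbf a(zq)<\mathbf a(z)$ for all $q\in K_0:=R(y)$. If $y=1$ then $\mathbf a(z)=m$, so assume $y\ne1$ and write $y=y_0w_{K_0}$.

We claim that each $p\in R(y_0)$ is adjacent to two elements of $K_0$. Otherwise it is adjacent to exactly one, $q$, and then $p\in R(zq)$ and $p\notin R(y)$. We cannot have $yp=ry$ with $r\in\{s,t\}$, because the fully commutative element $ry$ would have the adjacent descents $p$ and $q$. By Lemma 1.1.2 (i), $p\notin R(z)$. Proposition 1.2.1 (ii) now gives $\mathbf a(zq)=\mathbf a(z)$, a contradiction.

Let $M=y_0w_{K_0}y_0^{-1}$, an involution. By the claim and Lemma 2.2.1, $sM$ and $tM$ are reduced and fully commutative. In particular, $M$ has no left or right descent in $\{s,t\}$.

Suppose $rM=Mr'$ with $r,r'\in\{s,t\}$. The two sides give reduced words that differ by commutations only. Hence $r=r'$, and $r$ is neither equal nor adjacent to any letter of $y$. So the set $I$ of Lemma 1.1.2 (ii), for $J=\{s,t\}$, consists of the $r\in\{s,t\}$ with this property. Since $y\ne1$ is rigid, $|I|\le1$.

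Put $K=K_0\cup I$ and $x=w_{st}w_Iy_0$. Then $K$ is independent, $z=xw_K$ is reduced, and
$$xw_Kx^{-1}=w_{st}\cdot M\cdot(w_Iw_{st}).$$
By Lemma 1.1.2 (ii), this element has length $2m+\ell(M)-|I|=2\ell(x)+|K|$. Thus $xw_Kx^{-1}$ is reduced.

Suppose $I=\{r\}$ and $\mathbf a(zr)=\mathbf a(z)$. Since $zr=(w_{st}r)y$, Lemma 3.1.2 and Theorem 2.2.2 give $\mathbf a(z)\le N(y)$.

In all other cases, Lemma 2.1.1 gives $\mathbf a(z)=|K|$. As $K$ is contained in $R(sy)$ or $R(ty)$, we have $|K|\le N(y)$. ∎

**Corollary 3.1.4.** *If there is a rigid element $y$ with $N(y)\ge m$, then some left cell meets both $W_c$ and its complement.*

*Proof.* Say $N(y)=n(sy)=k$, and take an antichain of size $k$ in the heap of $sy$. The ideal it generates contains the initial $s$, since otherwise $s$ could be added to the antichain. This ideal therefore corresponds to $sy_1$, where $y_1$ is a prefix of $y$ and $K=R(sy_1)$ has size $k$.

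The element $z=w_{st}y_1$ is not in $W_c$, and $z\le_Lsy_1\le_Lw_K$. Proposition 3.1.3 gives $\mathbf a(z)\le k=\mathbf a(w_K)$. Hence $z\sim_Lw_K$. ∎

### 3.2 Construction of rigid elements

**Lemma 3.2.1.** *Let $X$ be connected and let $\{s,t\}$ be a bond with finite label $m$. Suppose $X$ has a connected subgraph $G$ with no 3-bond and with $\alpha(G)\ge m$. Then there is a rigid element $y$ for $\{s,t\}$ with $N(y)\ge m$.*

*Proof.* Form a word $Y$ by listing the interior nodes of a shortest path from $\{s,t\}$ to $G$, followed by the nodes of $G\setminus\{s,t\}$. Choose the order so that each letter is adjacent to $s$, to $t$, or to an earlier letter.

Let $K\subseteq G$ be independent of size $\alpha(G)$; by symmetry, assume $t\notin K$. Let $K_1$ be the set of $k\in K$ that are followed somewhere in the word $sY$ by an adjacent letter. Put $y=Yw_{K_1}$.

In the words $sy$ and $ty$, only elements of $K_1$ are repeated, and every gap contains an adjacent letter. A tight gap $kqk$ has $k,q\in G$, so $m(k,q)\ge4$. Also $q\notin K$, so $q$ occurs only once. Both words are therefore clean.

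The condition on left descents holds by the choice of $Y$, so $y$ is rigid. Since $K\subseteq R(sy)$, we have $N(y)\ge m$. ∎

We need names for four small graphs, which may carry any labels.

- A *claw* has a node 2 joined to three independent nodes $1,3,5$.
- A *5-path* has nodes $1,\dots,5$ joined consecutively.
- A *bull* is a 5-path with one extra bond $\{2,4\}$.
- A *twinned 5-path* is a 5-path together with a node $u$, adjacent to one node $j\in\{1,2,3\}$, to the neighbours of $j$, and to no others.

**Lemma 3.2.2.** *In each row of the table, suppose $m(s,t)=3$ and the extra condition holds. Then $y$ is rigid for $\{s,t\}$ and $N(y)\ge3$.*

| row | subgraph | $(s,t)$ | extra condition | $y$ |
|---|---|---|---|---|
| 1 | claw | $(1,2)$ | | $35$ |
| 2 | bull | $(2,4)$ | | $135$ |
| 3 | bull | $(1,2)$ | | $435$ |
| 4 | bull | $(3,2)$ | $m(2,4)\ge4$ | $42135$ |
| 5 | 5-path | $(1,2)$ | $m(3,4)\ge4$ | $3435$ |
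| 6 | 5-path | $(2,3)$ | $m(3,4)\ge4$ | $4135$ |
| 7 | 5-path | $(3,4)$ | $m(1,2)\ge5$ | $212135$ |
| 8 | twinned 5-path | $(3,4)$ | $j=1$ | $21u2135$ |
| 9 | twinned 5-path | $(3,4)$ | $j\in\{2,3\}$ | $2u135$ |

*Proof.* In the words $sy$ and $ty$, every gap contains an adjacent letter. Tight gaps occur only in rows 4–7. There the maximal convex alternating chains containing them are $242$, $343$, $343$ and $2121$, respectively. The extra conditions make these chains too short to be obstructions.

By inspection, each left descent of $y$ is adjacent to $s$ or $t$, and $R(sy)=\{1,3,5\}$ in every row. ∎

Row 1 includes the failure in type $D_4$ found in [10, Example 2.2.5]. Rows 5 and 6 include the failure in type $\widetilde F_4$ found in [15].

**Lemma 3.2.3.** *Let $X$ be connected with $\alpha(X)\ge3$. If $X$ contains no claw, bull or twinned 5-path, then $X$ is a path with at least five nodes or a cycle with at least six.*

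*Proof.* We first find a 5-path. Let $G$ be a maximal connected subgraph with $\alpha(G)\le2$, and let $u\notin G$ be adjacent to some $r\in G$. Then $\{u,p,q\}$ is independent for some $p,q\in G$.

A shortest path from $p$ to $q$ in $G$ has three or four nodes. The node $u$ is adjacent to none of them, or we would obtain a claw or a bull. As $\alpha(G)\le2$, we may assume that $r$ is adjacent to $p$. Let $p,p_1,p_2$ begin the path. Then $r$ is not adjacent to $p_2$, as there is no claw, nor to $p_1$, as there is no bull. So $u,r,p,p_1,p_2$ is a 5-path.

Now let $P$ be a maximal subgraph that is a path with at least five nodes or a cycle with at least six. Suppose $P\ne X$, and choose $u\notin P$ whose set $U$ of neighbours in $P$ is nonempty.

By maximality, $U$ contains a node that is not an end of $P$. As there is no claw, $U$ contains two adjacent nodes, and $U\ne P$. So we can number $P$ consecutively with $i-1,i\in U$ and $i+1\in P\setminus U$. We make three observations.

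- We have $U\subseteq\{i-2,i-1,i,i+2\}$, since any other $j\in U$ would make $\{u,i-1,i,i+1,j\}$ a bull.
- If the node $i-2$ exists, it lies in $U$, since otherwise $\{u,i-2,i-1,i,i+1\}$ is a bull.
- We have $i+2\notin U$. Otherwise, if $i-2$ exists, $\{u,i-2,i,i+2\}$ is a claw. If $i-2$ does not exist, then $i+3$ does, and $\{u,i+1,i+2,i+3\}$ is a claw.

Thus $U$ consists of $i-1$ and its neighbours in $P$. Together with $u$, any five consecutive nodes that include $i-1$ form a twinned 5-path, a contradiction. ∎

### 3.3 The classification

**Theorem 3.3.1.** *For a connected Coxeter graph $X$, the following are equivalent:*

(i) *$X$ is compatible;*

(ii) *$W_c$ is a union of left cells;*

(iii) *$\alpha(X)<m(X)$, or $X$ has type $A_n$, $B_n$, $\widetilde A_n$ or $\widetilde C_n$.*

*Proof.* Proposition 1.3.1 (iv) shows that (i) implies (ii).

Assume (iii). Types $A_n$ and $B_n$ are compatible by [10, §3.1], and types $\widetilde A_n$ and $\widetilde C_n$ by [15, 16]. Suppose instead that $\alpha(X)<m(X)$. If $w\in W_c$, then $\mathbf a(w)\le\alpha(X)$ by Theorem 2.2.2. If $w\notin W_c$, then $w\le_{LR}w_{st}$ for some bond with finite label, so $\mathbf a(w)\ge m(X)$. Hence $W_c=\{w:\mathbf a(w)<m(X)\}$, and condition (iv) of Proposition 1.3.1 holds. This proves (i).

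Assume (ii), and suppose $\alpha(X)\ge m(X)$. By Corollary 3.1.4, no bond with finite label $m$ has a rigid element with $N(y)\ge m$.

Lemma 3.2.1 with $G=X$ shows that $X$ has a 3-bond, so $\alpha(X)\ge3$. Applied to this bond, the same lemma shows that every claw, bull and 5-path in $X$ contains a 3-bond. Rows 1–4 of Lemma 3.2.2, together with the symmetries of these graphs, now exclude claws and bulls.

Consider a 5-path in $X$. If $m(3,4)\ge4$, then rows 5 and 6 force $m(1,2),m(2,3)\ge4$. The mirror image of row 5 then forces $m(4,5)\ge4$, leaving no 3-bond. Hence $m(3,4)=3$, and by symmetry $m(2,3)=3$. Row 7 and its mirror image give $m(1,2),m(4,5)\le4$. Rows 8 and 9 exclude twinned 5-paths.

By Lemma 3.2.3, $X$ is a path with at least five nodes or a cycle with at least six. Every bond other than an end bond of $X$ is a middle bond of some 5-path, so it has label 3. End bonds have label 3 or 4. These are the four types listed in (iii). ∎

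A disconnected graph is compatible exactly when its components are, so the theorem covers all Coxeter graphs.

**Corollary 3.3.2.** *Let $X$ satisfy Theorem 3.3.1 (iii). Then $c_w=\theta(C'_w)$ for $w\in W_c$, and the canonical basis has structure constants in $\mathbb N[v,v^{-1}]$. The largest degree with which $c_w$ occurs in a product $c_xc_y$ is $n(w)$.*

*Proof.* By Proposition 1.3.1, the structure constants are the $h_{x,y,w}$ with $x,y,w\in W_c$. Moreover, for $w\in W_c$ we have $h_{x,y,w}=0$ unless $x,y\in W_c$. Now apply [2] and Theorem 2.2.2. ∎

## 4. Relationship with planar algebras

In §4, we return to the setting of [5] and determine the range of its results.

### 4.1 Planar realizations

Let $(A,\mathbf B)$ be a normalized table algebra, or hypergroup, of any rank [5, §1.1]. We use the following properties:

- the basis $\mathbf B$ contains 1 and has nonnegative integer structure constants;
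- an anti-involution $g\mapsto\bar g$ permutes $\mathbf B$;
- if $\mathrm{tr}$ denotes the coefficient of 1, then for $g,h\in\mathbf B$, $\mathrm{tr}(g\bar h)$ is 1 if $g=h$ and 0 otherwise.

The canonical basis of $P_k^A$ consists of the Temperley–Lieb diagrams on $k$ strands with each edge labelled by an element of $\mathbf B$ [5, §2]. Diagrams are multiplied by stacking. Labels multiply along edges, and a loop labelled $g$ is replaced by $\delta\,\mathrm{tr}(g)$. The anti-automorphism $*$ reflects a diagram and applies the bar to its labels.

The diagram $E_i(x)$ has an upper cup labelled $x$ and a lower cap labelled $\bar x$, both at positions $i,i+1$. Its other edges are vertical and labelled 1.

**Definition 4.1.1.** A *planar realization* of $X$ is an injective $\mathcal A$-algebra homomorphism $\rho:TL(X)\to P_k^A$, for some $A$ and $k$, that commutes with $*$ and takes canonical basis elements to canonical basis elements.

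By [5, Theorem 4.2.5 and Lemma 4.3.2], types $A$, $B$, $H$ and $I$ have planar realizations with $A$ a Verlinde algebra. For these maps, [5, Conjecture 4.3.6] asserts in particular that each $\rho\theta(C'_w)$ is a canonical basis element or zero.

**Proposition 4.1.2.** *A connected graph $X$ of rank at least 3 that has a planar realization is of type $A$, $B$ or $H$.*

*Proof.* Let $\rho$ be a planar realization.

*Step 1: $X$ is a path.* The diagram $D=\rho(b_s)$ satisfies $D^*=D$ and $D^2=\delta D$. If $D$ has $j$ upper cups, squaring it produces $\delta^j$ and squares the label $g=\bar g$ of each propagating edge. So $j=1$ and $g^2=g$. As 1 occurs in $g\bar g$, we get $g=1$. Thus $D=E_i(x)$ for some $i$ and $x$.

Distinct generators give distinct $i$, because $E_i(x)E_i(x')=0$ for $x\ne x'$, whereas $b_sb_t\ne0$. Two generators then commute exactly when their indices differ by at least 2. So $X$ is a path. Ignoring unused strands, we may number its nodes so that $\rho(b_i)=E_i(x_i)$.

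*Step 2: at most one label exceeds 3.* Suppose that $m(j-1,j)\ge4$ and $m(l,l+1)\ge4$, with $l\ge j$. Put
$$p=b_jb_{j-1}b_j,\qquad q=b_jb_{j+1}\cdots b_{l+1}\cdots b_{j+1}b_j.$$
The element $\rho(p)$ differs from $E_j(x_j)$ only in the labels of edges to the left of the cup. The element $\rho(q)$ differs from it only to the right. Hence they commute.

However, $pq=\delta b_w$ and $qp=\delta b_{w^{-1}}$, where
$$w=s_js_{j-1}s_js_{j+1}\cdots s_{l+1}\cdots s_{j+1}s_j.$$
This word is clean. Also $w\ne w^{-1}$, because $s_{j-1}$ lies below $s_{l+1}$ in the heap of $w$. This contradicts injectivity.

*Step 3: every label is at most 5.* Otherwise there are consecutive nodes, which we rename $1,2,3$, with $m(1,2)\ge6$. The word $w=13\,212\,13$ is clean. But $\rho(b_w)$ is a scalar multiple of $\rho(b_1b_3)$, since the middle of the diagram consists of a closed loop. This contradicts injectivity.

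*Step 4: a label exceeding 3 can only occur at an end.* Call $g\in\mathbf B$ *invertible* if $g\bar g=1$. Then $\bar gg$ is an idempotent with nonnegative coefficients that contains 1, so $\bar gg=1$ as well.

The element $\rho(b_ib_{i+1}b_i)$ is $E_i(x_i)$ with one vertical edge relabelled by $gh\bar h\bar g$. Here $g$ and $h$ are $x_{i+1}$ and $x_i$, up to bars. If both are invertible, this label is 1.

Conversely, suppose the label is 1, and write $h\bar h=1+f$, where $f$ has nonnegative coefficients. Then $g\bar g+gf\bar g=1$. This forces $g\bar g=1$, and then $f=0$.

So $m(i,i+1)=3$ if and only if $x_i$ and $x_{i+1}$ are both invertible. A bond lying between two 3-bonds is therefore a 3-bond. Together with Step 2, this completes the proof. ∎

### 4.2 Main result

**Theorem 4.2.1.** *Let $X$ be a connected Coxeter graph of rank $n\ge3$.*

(i) *$X$ has a planar realization if and only if it has type $A_n$, $B_n$ or $H_n$.*

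(ii) *$X$ has a planar realization $\rho$ for which every $\rho\theta(C'_w)$ is a canonical basis element or zero if and only if it has type $A_n$, $B_n$, $H_3$ or $H_4$.*

(iii) *If $X$ has type $H_n$ with $n\ge5$, then for every planar realization $\rho$, some $\rho\theta(C'_w)$ has a coefficient outside $\mathbb N[v,v^{-1}]$. In particular, [5, Conjecture 4.3.6] is false for all these graphs.*

*Proof.* Part (i) combines Proposition 4.1.2 with [5, Theorem 4.2.5]. Types $A_n$, $B_n$, $H_3$ and $H_4$ are compatible, so (ii) will follow from (i) and (iii).

For (iii), number the nodes so that $m(1,2)=5$. Row 7 of Lemma 3.2.2 and the proof of Corollary 3.1.4 give
$$343\,212\,135\ \sim_L\ 135.$$

Suppose that all the $\rho\theta(C'_w)$ have coefficients in $\mathbb N[v,v^{-1}]$. If $\theta(C'_w)=0$, apply $\rho\theta$ to the expansions of $C'_sC'_w$ and $C'_wC'_s$. No cancellation is possible, so every $C'_z$ that occurs satisfies $\theta(C'_z)=0$. It follows that $\theta(C'_z)=0$ for all $z\le_{LR}w$.

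Taking $w=343$ gives $b_1b_3b_5=\theta(C'_{135})=0$, which is false. ∎

**Example 4.2.2.** We verify directly, without the $\mathbf a$-function, that $H_5$ is not compatible. By Proposition 1.3.1, this already refutes the conjecture, because the injectivity asserted there would make $\ker\theta$ the span of the $C'_w$ that it contains.

Let $x=2123\,4\,3212$ and $Y=135\cdot x\cdot135$. The words obtainable from this one by braid moves form four commutation classes:
$$135\,212\,343\,212\,135,\qquad 13\,2123\,454\,3212\,13,$$
$$135\,212\,434\,212\,135,\qquad 135\,214\,323\,412\,135.$$
None has an obstruction $ss$. By Tits' solution of the word problem, $Y$ is reduced, and visibly $Y\notin W_c$.

Put $e=b_1b_3b_5$. If $H_5$ were compatible, Proposition 1.3.1 (iii) would give $e\,\tilde t_x\,e\in v^{-1}\mathcal L$.

Now put $f=b_1b_3$ and $\zeta=\tilde t_{3212}f$, both in $TL(H_3)$. Since $b_5\tilde t_4b_5=(1-v^{-1}\delta)b_5=-v^{-2}b_5$, we have
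$$e\,\tilde t_x\,e=-v^{-2}\,b_5\,\zeta^*\zeta .$$
The diagram of $f$ on four strands has no propagating edge, so $\zeta^*\zeta=\lambda f$ for some $\lambda\in\mathcal A$.

By [5, §4.3], $TL(H_3)$ has a trace $\tau$ such that $\{\tilde t_w\}_{w\in W_c}$ is orthonormal modulo $v^{-1}\mathcal A^-$ for the form $\tau(ab^*)$. The word $321213$ is clean, so $\zeta\in\tilde t_{321213}+v^{-1}\mathcal L$. Hence both $\tau(\zeta\zeta^*)=\lambda\tau(f)$ and $\tau(ff^*)=\delta^2\tau(f)$ lie in $1+v^{-1}\mathcal A^-$.

It follows that $\lambda$ has leading term $v^2$. Therefore $e\,\tilde t_x\,e\equiv-e\pmod{v^{-1}\mathcal L}$, and $H_5$ is not compatible.

### 4.3 Arbitrary Coxeter graphs

The realization in [5] gives the canonical basis nonnegative structure constants. It also yields a bilinear form on $TL(X)$ satisfying
$$(a,bc)=(ac^*,b),\qquad (c_x,c_y)\equiv\begin{cases}1&\text{if }x=y,\\0&\text{otherwise}\end{cases}\pmod{v^{-1}\mathcal A^-}.\tag{2}$$
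Such a form exists whenever $TL(X)$, with its canonical basis and $*$, is sub-tabular in a tabular algebra with trace [5, §4.3]. Up to applying $*$, the existence of a symmetric form of this kind is Property B of [7], conjectured there for all $X$.

Let $Z$ be the graph with nodes $r_1,\dots,r_6,p,p',s$, in which each $r_i$ is joined to $p$ and $p'$, and $s$ is joined to $p'$. All bonds are labelled 3.

**Theorem 4.3.1.** *For the graph $Z$:*

(i) *$\theta(C'_w)\ne c_w$ for some $w\in W_c$;*

(ii) *the canonical basis has a negative structure constant;*

(iii) *no bilinear form satisfies (2).*

*Proof.* Put $e_j=b_{r_1}\cdots b_{r_j}$ and $e=e_6$. For $1\le j\le6$, the element
$$w_j=r_1\cdots r_j\,pp'\,r_1\cdots r_6$$
is fully commutative, and $e_jb_pe=e_jb_{p'}e=\delta^{j-1}e$. Hence
$$\tilde t_{w_j}\equiv e_j\tilde t_p\tilde t_{p'}e=b_{w_j}-f_je\pmod{v^{-1}\mathcal L},\qquad f_j=v^{-2}(v-v^{-1})\delta^{j-1}.$$

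For $f\in\mathcal A$, let $[f]$ be the bar-invariant element congruent to $f$ modulo $v^{-1}\mathcal A^-$. Then $c_{w_j}=b_{w_j}-[f_j]e$. Modulo $v^{-1}\mathcal A^-$ we have
$$f_4\equiv v^2+2,\qquad f_5\equiv v^3+3v,\qquad f_6\equiv v^4+4v^2+5.$$
Therefore
$$c_{w_4}=b_{w_4}-\delta^2e,\qquad c_{w_5}=b_{w_5}-\delta^3e,\qquad c_{w_6}=b_{w_6}-(\delta^4-1)e.$$

(i) Let $F_j=C'_{r_1}\cdots C'_{r_j}\in\mathcal H$. By Lemma 1.1.2 (ii), the product $r_1\cdots r_4\,p\,r_1\cdots r_6$ is reduced, and likewise with $p'$ in place of $p$. So
$$F_4C'_pC'_{p'}F_6\equiv\widetilde T_{w_4}+v^{-2}\delta^4F_6\pmod{v^{-1}\mathcal L_{\mathcal H}}.$$
Since $[v^{-2}\delta^4]=\delta^2+2$, it follows that $C'_{w_4}=F_4C'_pC'_{p'}F_6-(\delta^2+2)F_6$. Thus $\theta(C'_{w_4})=c_{w_4}-2e$.

(ii) We have $c_{r_6}c_{w_5}=b_{w_6}-\delta^4e=c_{w_6}-e$, and $e$ is a canonical basis element.

(iii) Let $w=sw_6$ and $u=sr_1\cdots r_6$. As $s$ does not occur in $w_6$, we have $c_w=b_sc_{w_6}$ and $c_u=b_se$. Using $b_sb_{p'}b_s=b_s$, we obtain
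$$c_wb_s=b_s\,eb_pe-\delta(\delta^4-1)\,b_se=\delta c_u .$$
Also $c_ub_s=\delta c_u$. A form satisfying (2) would give
$$\delta(c_w,c_u)=(c_w,c_ub_s)=(c_wb_s,c_u)=\delta(c_u,c_u).$$
This is impossible, since $w\ne u$. ∎

**Remark 4.3.2.** We have not classified the graphs for which the three properties negated in Theorem 4.3.1 hold. Compatibility implies the first two but is not necessary for them, as type $H_5$ shows [6]. We do not know whether every compatible graph admits a form satisfying (2).

## References

**[1]** X. Chen and H. Hu, *Boundedness of Lusztig's $\mathbf a$-function for Coxeter groups of finite rank*, arXiv:2503.06432.

**[2]** B. Elias and G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. **180** (2014), 1089–1136.

**[3]** M. Geck and G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford University Press, 2000.

**[4]** J.J. Graham, *Modular representations of Hecke algebras and related algebras*, Ph.D. thesis, University of Sydney, 1995.

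**[5]** R.M. Green, *On planar algebras arising from hypergroups*, J. Algebra **263** (2003); arXiv:math/0209224.

**[6]** R.M. Green, *Star reducible Coxeter groups*, Glasgow Math. J. **48** (2006); arXiv:math/0509363.

**[7]** R.M. Green, *Generalized Jones traces and Kazhdan–Lusztig bases*, J. Pure Appl. Algebra **211** (2007); arXiv:math/0509362.

**[8]** R.M. Green and J. Losonczy, *Canonical bases for Hecke algebra quotients*, Math. Res. Lett. **6** (1999), 213–222.

**[9]** R.M. Green and J. Losonczy, *A projection property for Kazhdan–Lusztig bases*, Int. Math. Res. Not. (2000), no. 1, 23–34.

**[10]** R.M. Green and J. Losonczy, *Fully commutative Kazhdan–Lusztig cells*, Ann. Inst. Fourier **51** (2001), 1025–1045.

**[11]** R.M. Green and T. Xu, *Classification of Coxeter groups with finitely many elements of $\mathbf a$-value 2*, Algebr. Comb. **3** (2020); arXiv:1805.06581.

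**[12]** V.F.R. Jones, *Planar algebras, I*, arXiv:math/9909027.

**[13]** D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. **53** (1979), 165–184.

**[14]** G. Lusztig, *Hecke algebras with unequal parameters*, CRM Monograph Series 18, Amer. Math. Soc., 2003.

**[15]** J.-Y. Shi, *Fully commutative elements and Kazhdan–Lusztig cells in the finite and affine Coxeter groups*, Proc. Amer. Math. Soc. **131** (2003), 3371–3378.

**[16]** J.-Y. Shi, *Fully commutative elements and Kazhdan–Lusztig cells in the finite and affine Coxeter groups, II*, Proc. Amer. Math. Soc. **133** (2005), 2525–2531.

**[17]** J.-Y. Shi, *Fully commutative elements in the Weyl and affine Weyl groups*, J. Algebra **284** (2005), 13–36.

**[18]** J.R. Stembridge, *On the fully commutative elements of Coxeter groups*, J. Algebraic Combin. **5** (1996), 353–385.
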